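\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\df}{{\rm d}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\zb}{\bar z}
\newcommand{\xb}{\bar\xi}
\newcommand{\kb}{\bar\kappa}
\newcommand{\eb}{\bar\eta}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\Gh}{\hat\Gamma}
\newcommand{\Ph}{\hat\Pi}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\title{Beam functions for arbitrary angularities:\\ exact NNLO kernels and N$^3$LO threshold terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angularity distributions in deep inelastic scattering involve beam functions whose next-to-next-to-leading order (NNLO) matching kernels have so far been known only as numerical grids for a few values of the angularity $A$. We derive these kernels for every $A<1$, every momentum fraction $z$ and all partonic channels. Each kernel is the sum of the known jettiness kernel, a term with an explicit dependence on $A$, and an absolutely convergent two-fold integral of elementary functions. This integral contains no threshold logarithms, so the logarithms of $1-z$ follow explicitly at every power. We also reduce the coefficient of $\delta(1-z)$ to a two-fold integral. With this coefficient we go one order higher and express all plus distributions of the N$^3$LO kernels through anomalous dimensions.
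\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Angularities~\cite{BKS} are event shapes in which a continuous parameter $A$ sets the weight of an emission according to its angle. Much of their value lies in varying this parameter, because perturbative and hadronisation effects depend on it in different ways. A version for deep inelastic scattering (DIS) was proposed by Zhu, Kang and Maji~\cite{ZKM}. For $A<1$ and small values of the observable $\mathcal T_A$, they found that the cross section takes the form
\begin{align}
\frac{\df\sigma}{\df x\,\df Q^2\,\df\mathcal T_A}\;\propto\;\sum_{i,j}H_{ij}\;\big(B_{i/h}\otimes J_j\otimes S_{ij}\big)(\mathcal T_A)\,.
\end{align}
The hard, jet and soft functions have counterparts in $e^+e^-$ annihilation. The beam function $B_{i/h}$ is specific to the hadronic initial state.

At $A=0$ one recovers the jettiness beam function, which is known analytically at NNLO~\cite{GSTq,GSTg} and N$^3$LO~\cite{EMV,Baranowski}. For $A\neq0$ the one-loop quark kernels were given in~\cite{ZKM}. Bell, Brune, Das and Wald~\cite{BBDW} then computed all NNLO kernels by sector decomposition and Monte-Carlo integration, for seven values of $A$ and 127 values of $z$. They also quoted the leading-power logarithms of $1-z$ for one of the thirteen colour coefficients. To our knowledge this is still the state of the art. Later progress has concerned the soft functions, at two loops~\cite{Bennett,ByrneGaunt} and at three loops~\cite{AFJM}.

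In this article we determine the NNLO kernels as functions of both $A$ and $z$. The result is given in \eqref{eq:main}--\eqref{eq:Delta} for $z<1$ and in \eqref{eq:C2}--\eqref{eq:D} for the endpoint term. It involves only convergent integrals of dimension at most two, and it exhibits the threshold logarithms of all channels at every power of $1-z$. We further obtain the plus distributions of the N$^3$LO kernels, see \eqref{eq:cm} and \eqref{eq:pk}.

Our method combines two known ideas. The first is to compute only the difference from a simpler reference observable. It has been used for jet-veto beam functions~\cite{Gangal,Abreu}, for the angularity anomalous dimension~\cite{BMM} and for soft functions~\cite{Bennett,ByrneGaunt,AFJM,Buonocore}. The second is to separate iterated, angular-ordered splittings from the triple-collinear splitting functions, as was done for final-state jets in~\cite{DE,vanBeekveld}. We show that for angularity beam functions this single subtraction removes every divergence of the difference, and that its dependence on $A$ can be found analytically. The step to N$^3$LO follows the strategy applied to jettiness in~\cite{Billis}.

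Sec.~\ref{sec:framework} fixes the conventions, and Sec.~\ref{sec:computation} contains the derivation. In Sec.~\ref{sec:results} we state the results and compare them with~\cite{BBDW}. We conclude in Sec.~\ref{sec:conclusion}. The splitting functions and some intermediate steps are given in two appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theoretical framework}
\label{sec:framework}

We use the definitions of~\cite{BBDW}. The beam functions are taken in Laplace space, where a collinear final state with momenta $k_n$ is weighted by
\begin{align}
\mathcal M=\exp\Big[-\tau\sum_n k_{T,n}\,\big(k_{T,n}/k_n^-\big)^{1-A}\Big]\,.
\end{align}
Their matching onto parton distributions, $B_{i/h}=\sum_j I_{i\leftarrow j}\otimes f_{j/h}$, defines the kernels $I_{i\leftarrow j}(z,\tau,\mu)$. Convolutions in $z$ are taken at fixed $q^-=zP^-$, where $P$ is the momentum of the incoming parton $j$ and $q^-$ enters the hard process. We write $\bar x=1-x$ for fractions and set
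\begin{align}
\beta=2-A\,,\qquad \kappa=\frac{1-A}{2-A}\,,\qquad \kb=\frac1\beta\,,\qquad \omega=\frac{\zb}{z}\,,\qquad \ell=\ln\omega\,.
\end{align}
Jettiness corresponds to $\kappa=1/2$. The kernels obey the renormalisation group (RG) equation
\begin{align}
\label{eq:RGE}
\frac{\df I_{i\leftarrow j}}{\df\ln\mu}=\Big[\frac{2\Gamma^i_{\rm cusp}}{\kappa}\,L+\gamma_i^B\Big]I_{i\leftarrow j}-2\sum_k I_{i\leftarrow k}\otimes P_{k\leftarrow j}\,,\qquad
L=\ln\frac{\mu\,\tau e^{\gamma_E}}{(q^-\tau e^{\gamma_E})^{\kappa}}\,,
\end{align}
so it suffices to know them at $L=0$. There we expand $I_{i\leftarrow j}=\sum_m a_s^m I^{(m)}_{i\leftarrow j}(z)$ with $a_s=\alpha_s/4\pi$.

The anomalous dimensions and the DGLAP kernels are expanded as $\Gamma^i_{\rm cusp}=\sum_m a_s^{m+1}\Gamma^i_m$ and $P_{i\leftarrow j}=\sum_m a_s^{m+1}P^{(m)}_{i\leftarrow j}$, with $\Gamma^i_0=4C_i$. The coefficient of $\delta(1-z)$ in $P_{i\leftarrow i}$ is $\gamma_i^\phi$. We abbreviate $\gamma_i=\gamma^\phi_{i,0}=\gamma^B_{i,0}/2$, so that $\gamma_q=3C_F$ and $\gamma_g=\beta_0$. In $d=4-2\eps$ dimensions the one-loop splitting functions are
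\begin{align}
P_{q\leftarrow q}(\eps)&=2C_F\Big[\frac{1+z^2}{\zb}-\eps\zb\Big]\,,&
P_{q\leftarrow g}(\eps)&=2T_F\Big[1-\frac{2z\zb}{1-\eps}\Big]\,,\nonumber\\
P_{g\leftarrow q}(\eps)&=2C_F\Big[\frac{1+\zb^2}{z}-\eps z\Big]\,,&
P_{g\leftarrow g}(\eps)&=4C_A\Big[\frac z\zb+\frac\zb z+z\zb\Big]\,.
\end{align}
We write $P(\eps)=P+\eps P^\eps+\cO(\eps^2)$, with $P=P^{(0)}$, and drop the indices $i\leftarrow j$ where no confusion can arise.

Each emission is described by an energy $\omega_n=k_n^-/q^-$ and an angle $\vec\theta_n=\vec k_{T,n}/(\mu\,\omega_n)$. Then $\sum_n\omega_n=\omega$, and
\begin{align}
\label{eq:M}
\mathcal M=\exp\Big[-e^{\beta L-\gamma_E}\sum_n\omega_n\theta_n^\beta\Big]\,.
\end{align}
At $L=0$ and for $\eps<0$, the integral over an overall angle is
\begin{align}
\label{eq:scale}
\int_0^\infty\frac{\df\theta}{\theta^{1+2n\eps}}\,\exp\big[-e^{-\gamma_E}\omega\,(m\theta)^\beta\big]=-\frac{G(n\eb)}{2n\eps}\;\omega^{n\eb}\,m^{2n\eps}\,,
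\end{align}
where
\begin{align}
\eta=2\eps\kappa\,,\qquad \eb=2\eps\kb\,,\qquad G(x)=e^{-\gamma_Ex}\,\Gamma(1-x)=\exp\Big[\sum_{n\ge2}\frac{\zeta_n}{n}x^n\Big]\,.
\end{align}
The bare one-loop kernel is therefore
\begin{align}
\label{eq:bare1}
\cI^{(1)}=-\frac1\eps\,\frac{G(\eb)}{G(\eps)}\;\omega^{-\eta}\,P(\eps)\,.
\end{align}
It yields $I^{(1)}=2\kappa\ell P-P^\eps$ for $z<1$, and the coefficient $\cC^\delta_{i,1}=\zeta_2\Gamma^i_0\,(4\kb^2-1)/(4\kappa)$ of $\delta(1-z)$. Both agree with~\cite{ZKM,BBDW}.

Let $\cI^{(2)}$ denote the sum of the bare real-virtual and double-real contributions. With the $\overline{\rm MS}$ counterterms of~\cite{BBDW}, the renormalised two-loop kernel for $z<1$ is
\begin{align}
\label{eq:ren}
I^{(2)}+\cO(\eps)=\;&\cI^{(2)}-\Big(\frac{\Gamma_0^i}{\eps\eta}+\frac{\gamma_i+\beta_0}{\eps}\Big)\cI^{(1)}+\frac1\eps\,\cI^{(1)}\otimes P\nonumber\\
&-\Big(\frac{\Gamma^i_0}{\eta}+\gamma_i+\frac{\beta_0}2\Big)\frac{P}{\eps^2}+\frac{P\otimes P}{2\eps^2}+\frac{P^{(1)}}{2\eps}\,.
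\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational details}
\label{sec:computation}

The double-real integrand of a beam function is a crossed triple-collinear splitting function~\cite{RW}. We label the incoming parton by 0 and order the two emissions by angle. The phase space is parametrised by
\begin{align}
\omega_1=\xb\,\omega\,,\qquad\omega_2=\xi\,\omega\,,\qquad r=\theta_1/\theta_2<1\,,
\end{align}
the larger angle $\theta_2$, and the relative azimuth $\phi$. The observable depends on $A$ through a power mean of the two angles,
\begin{align}
\omega_1\theta_1^\beta+\omega_2\theta_2^\beta=\omega\,(m_\beta\theta_2)^\beta\,,\qquad m_\beta=\big(\xi+\xb\,r^\beta\big)^{1/\beta}\,.
\end{align}
Up to a common factor in the invariants, the arguments of the splitting functions are
\begin{gather}
y_0=\frac1z\,,\qquad y_1=-\omega\xb\,,\qquad y_2=-\omega\xi\,,\nonumber\\
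s_{01}=-\zb\xb r^2\,,\qquad s_{02}=-\zb\xi\,,\qquad s_{12}=\zb^2\xi\xb\,D\,,\qquad s=s_{012}=-\zb E\,,\nonumber\\
D=1+r^2-2r\cos\phi\,,\qquad E=m_2^2-\zb\xi\xb\,D\,.
\label{eq:kin}
\end{gather}
We define the weight
\begin{align}
\label{eq:W}
W_{i\leftarrow j}(z,\xi,r)=4\sigma_{ij}\,z\,\zb^3\,\xi\xb\,r^2\sum_{a_1,a_2}\Big\langle\frac{\cP_{j\,a_1a_2}}{s^2}\Big\rangle\,.
\end{align}
Here $\cP_{ja_1a_2}$ is the spin-averaged function for $i\to j\,a_1a_2$~\cite{CampbellGlover,CG}, see App.~\ref{app:split}, and the sum runs over ordered pairs of flavours. The brackets denote the normalised average over $\phi$ with weight $\sin^{-2\eps}\phi$. The crossing factor is $\sigma_{qg}=1/\sigma_{gq}=-T_F/[(1-\eps)C_F]$, and $\sigma_{ij}=1$ if $i$ and $j$ have the same spin. In this normalisation the double-real contribution is
\begin{align}
\frac1{G(\eps)^2}\int_0^1\df\xi\int_{\theta_1<\theta_2}\frac{\df\theta_1^2}{\theta_1^2}\,\frac{\df\theta_2^2}{\theta_2^2}\;\big(\omega_1\omega_2\theta_1\theta_2\big)^{-2\eps}\,W\,\mathcal M\,.
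\end{align}

For $r\to0$ the emission factorises into two successive splittings, with momentum fractions $z_1=1-\zb\xb$ and $z_2=z/z_1$. To describe this limit we introduce
\begin{align}
\Pi[f,g]=\omega z_2\sum_k f_{i\leftarrow k}(z_2)\,g_{k\leftarrow j}(z_1)\,.
\end{align}
The $\xi$ integral of $\Pi[f,g]$ is the convolution $f\otimes g$, and $W$ tends to $\Pi(\eps)\equiv\Pi[P(\eps),P(\eps)]$ as $r\to0$. A hat will denote the removal of the simple poles at $\xi=0$ and $\xi=1$. For $f,g\in\{P,P(\eps)\}$ this means
\begin{align}
\label{eq:hat}
\Pi[f,g]=\frac{\Gamma^i_0\,g_{i\leftarrow j}(z)}{\xi}+\frac{\Gamma^j_0\,f_{i\leftarrow j}(z)}{\xb}+\Ph[f,g]\,.
\end{align}

We now integrate over $\theta_2$ with \eqref{eq:scale} and use the identity
\begin{align}
W\,m_\beta^{4\eps}=\big(W-\Pi(\eps)\big)\,m_2^{4\eps}+\Pi(\eps)\,m_\beta^{4\eps}+\big(W-\Pi(\eps)\big)\big(m_\beta^{4\eps}-m_2^{4\eps}\big)\,.
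\end{align}
On dimensional grounds the real-virtual term is also of the form \eqref{eq:scale}, with $n=2$ and $m=1$. We combine it with the first term of the identity and obtain
\begin{align}
\label{eq:split}
\cI^{(2)}=G(2\eb)\,\omega^{-2\eta}\,\big[X(\eps)+U(\eps)+\Delta(\eps)\big]\,,
\end{align}
where $X$ is \emph{independent of $A$}. It contains all virtual corrections, and we will not need to compute it. The other two terms are
\begin{align}
\label{eq:U}
U(\eps)&=\frac1{2\eps^2G(\eps)^2}\int_0^1\df\xi\;\Pi(\eps)\,(\xi\xb)^{-2\eps}\,\xi^{2\eb}\,h(\xb/\xi)\,,\\
\label{eq:Deltaeps}
\Delta(\eps)&=-\frac1{\eps\,G(\eps)^2}\int_0^1\frac{\df\xi}{(\xi\xb)^{2\eps}}\int_0^1\frac{\df r}{r^{1+2\eps}}\,\big(W-\Pi(\eps)\big)\big(m_\beta^{4\eps}-m_2^{4\eps}\big)\,,
\end{align}
with
\begin{align}
\label{eq:h}
h(x)=-\eb\int_0^1\df y\,y^{-1-\eb}\,(1+xy)^{2\eb}=1+2\eb^2\,\Li_2(-x)+\cO(\eps^3)\,.
\end{align}

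We first show that $\Delta(\eps)$ is finite. This requires control of the overlapping soft and collinear regions. Let $f$ denote $\zb\xi\xb\,W$ before the azimuthal average. It is a rational function of $\xi$, $r$, $\cos\phi$ and $\zb$. Its denominator is built from $\xi$, $\xb$, $r$, $\zb$, $D$, $E$ and the factors $z$, $1-\zb\xi$, $1-\zb\xb$. We allow $\zb$ to be complex with $|\zb|<1$, where the last three factors do not vanish. Since $m_2^2-\xi\xb D=(\xi\vec\theta_2+\xb\vec\theta_1)^2/\theta_2^2\ge0$, we also have $|E|\ge(1-|\zb|)\,m_2^2$. The factorisation of tree amplitudes~\cite{CG2,BPS} provides the following limits.
\begin{enumerate}
\item[(i)] For $r\to0$, the function $f$ is finite and $W\to\Pi(\eps)$.
\item[(ii)] In the soft limits $\xi\to0$ and $\xb\to0$, and in the double-soft limit $\zb\to0$, the function $f$ is finite.
\item[(iii)] For $\xi\sim r^2\to0$, parton 2 is ultrasoft with respect to the collinear partons 0 and 1. An ultrasoft gluon couples only to their total colour charge, and an ultrasoft quark is power suppressed. Hence $f\to\zb\,\Gamma_0^i\,P(\eps)$, which by \eqref{eq:hat} is also the value of $\zb\xi\xb\,\Pi(\eps)$ at $\xi=0$.
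\end{enumerate}
These are statements about rational functions, so they extend to complex $\zb$.

Consider first $r\le1/2$, where $D\ge1/4$. We substitute $(\xi,r)=(R^2,RS)$ in the region $\xi\ge r^2$, and $(\xi,r)=(R^2S,R)$ in the region $\xi\le r^2$, with $0\le R,S\le1$. In both regions $E/R^2$ is a polynomial without zeros. Poles of $f$ could thus lie only on $R=0$, $S=0$, $\xb=0$ or $\zb=0$, and these are excluded by (i)--(iii). It follows that $\zb\xi\xb\,(W-\Pi(\eps))$ is smooth. It vanishes at $R=0$ by (iii), and in the first region also at $S=0$ by (i). It is therefore $\cO(r)$ in both regions.

For $r\ge1/2$ we have $m_2^2\ge1/4$, and only $D$ can vanish. The only double pole in $D$ comes from the square of $t_{12,0}/s_{12}=\xb-\xi-2(1-r^2)/(\zb D)$, see App.~\ref{app:split}. As $(1-r^2)^2\le4D$, we have $f=\cO(1/D)$. Moreover $\langle1/D\rangle\le1/(1-r^2)$ by \eqref{eq:avgd} below. Altogether,
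\begin{align}
\label{eq:bound}
\big|\zb\,(W-\Pi(\eps))\big|\le\frac{C\,r}{\xi\xb\,(1-r)}\,,
\end{align}
uniformly for $-1/4\le\eps\le0$ and for $\zb$ in compact subsets of the unit disc.

The remaining singularities in \eqref{eq:bound} are cancelled by the measurement. Both means lie between $r$ and 1, so $|\ln(m_\beta/m_2)|\le|\ln r|$. They coincide at $\xi=0$, $\xi=1$ and $r=1$, which gives $|\ln(m_\beta/m_2)|\le C\xi\xb\,(1-r)\,r^{-c}$ with $c=\max(\beta,2)$. Using the smaller of the two bounds,
\begin{align}
\int_0^1\frac{\df\xi}{\xi\xb}\,\Big|\ln\frac{m_\beta}{m_2}\Big|\le C\,(1-r)\,(1+\ln^2r)\,.
\end{align}
Finally, $|m_\beta^{4\eps}-m_2^{4\eps}|\le4|\eps|\,r^{4\eps}\,|\ln(m_\beta/m_2)|$. By dominated convergence we may therefore take $\eps\to0$ under the integral in \eqref{eq:Deltaeps}. The uniformity in $\zb$ shows in addition that \emph{$\zb\,\Delta$ is analytic for $|\zb|<1$}.

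We next combine $U$ with the counterterms. In the variable $\xi$, a cut $1-z_1>\delta$ becomes $\xb>\delta/\zb$, and a cut $1-z_2>\delta$ becomes $\xi>\delta/\omega$ for small $\delta$. The convolutions in \eqref{eq:ren} are therefore
\begin{align}
P\otimes P&=\int_0^1\df\xi\;\Ph[P,P]+\big(\Gamma_0^i\,\ell+\Gamma^j_0\ln\zb+\gamma_i+\gamma_j\big)P\,,\\
\cI^{(1)}\otimes P&=-\frac{G(\eb)\,\omega^{-\eta}}{\eps\,G(\eps)}\bigg\{\int_0^1\frac{\df\xi}{\xi^{\eta}}\,\Ph[P(\eps),P]-\frac{\Gamma^i_0}{\eta}P+\big[\Gamma^j_0(\ln\zb+\Psi)+\gamma_j\big]P(\eps)\bigg\}\,,
\end{align}
with $\Psi=\psi(1)-\psi(1-\eta)$. We divide \eqref{eq:ren} by the prefactor $G(2\eb)\,\omega^{-2\eta}=1+\cO(\eps)$ of \eqref{eq:split}. This does not change the finite left-hand side, and it isolates $X$:
\begin{align}
\label{eq:T}
I^{(2)}+\cO(\eps)=X(\eps)+\Delta(\eps)+\frac1{\eps^2}\big[T_a+\Gamma^i_0\,T_b+\Gamma^j_0\,T_c+T_d\big]\,.
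\end{align}
The four terms in the bracket are
\begin{align}
T_a&=\int_0^1\df\xi\,\bigg\{\frac{(\xi\xb)^{-2\eps}\xi^{2\eb}\,h(\xb/\xi)}{2G(\eps)^2}\,\Ph[P(\eps),P(\eps)]-g_1\,\xi^{-\eta}\,\Ph[P(\eps),P]+\frac{g_2}2\,\Ph[P,P]\bigg\}\,,\nonumber\\
T_b&=\frac{J_0\,P(\eps)}{2G(\eps)^2}+\frac{g_1}{\eta}\big(P(\eps)+P\big)+g_2\Big(\frac\ell2-\frac1\eta\Big)P\,,\nonumber\\
T_c&=\frac{J_1\,P(\eps)}{2G(\eps)^2}-g_1(\ln\zb+\Psi)\,P(\eps)+\frac{g_2}2\,\ln\zb\;P\,,\nonumber\\
T_d&=b_{ij}\Big(g_1P(\eps)-\frac{g_2}2P\Big)+\frac{\eps\,g_2}2\,P^{(1)}\,,
\label{eq:Tabcd}
\end{align}
where
\begin{align}
b_{ij}=\beta_0+\gamma_i-\gamma_j\,,\qquad g_1=\frac{G(\eb)\,\omega^\eta}{G(2\eb)\,G(\eps)}\,,\qquad g_2=\frac{\omega^{2\eta}}{G(2\eb)}\,.
\end{align}
The quantities $J_0$ and $J_1$ are the integral in \eqref{eq:U} with $\Pi(\eps)$ replaced by $1/\xi$ and $1/\xb$, respectively.

The expansion of \eqref{eq:Tabcd} is carried out in App.~\ref{app:exp}. All poles of the last term in \eqref{eq:T} turn out to be independent of $A$. They are therefore cancelled by $X$ for every $A$, as they are for jettiness. Subtracting \eqref{eq:T} at $A=0$, where $\Delta$ vanishes, then eliminates $X$ and gives the kernels for $z<1$.

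It remains to treat the distributions $\delta(1-z)$ and $\mathcal L_m=[\ln^m\zb/\zb]_+$, which occur for $i=j$. We drop the index $i$. The leading singularity of the bare jettiness kernel is the pure power $\zb^{-1-2\eps}$~\cite{GSTq,GSTg,Billis}. Hence $X=x(\eps)/\zb$ up to integrable terms. By the analyticity established above, $\Delta=d(\eps)/\zb$ up to regular terms, with $d(\eps)=d_0+\eps\,d_1+\cO(\eps^2)$.

We take a Laplace transform in $\zb$, with conjugate variable $N$ and $\bar N=Ne^{\gamma_E}$. It turns convolutions into products, and maps $\zb^{-1-y}$ to $-G(y)\bar N^y/y$. Let $k_m$ be the coefficient of $a_s^m$ in the logarithm of the transformed kernel $\tilde I$ at $L=0$ and $\bar N=1$. From \eqref{eq:bare1},
\begin{align}
\tilde\cI^{(1)}=\frac{\Gamma_0}{\eps\eta}\,\frac{G(\eta)\,G(\eb)}{G(\eps)}\,,\qquad k_1=\cC^\delta_1+\zeta_2\Gh\,,\qquad \Gh\equiv\kappa\Gamma_0\,.
\end{align}
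In this limit $\Pi(\eps)\to\Gamma_0^2/(\zb\xi\xb)$. Eq.~\eqref{eq:Jsum} then shows that $U$ contributes exactly $(\tilde\cI^{(1)})^2/2$, and so drops out of the logarithm. We add the logarithm of the counterterms and multiply by $\kappa/[G(2\eta)G(2\eb)]$, again to isolate the unknown term:
\begin{align}
\kappa\,k_2+\cO(\eps)=-\frac{x(\eps)+d(\eps)}{4\eps}+\frac1{G(2\eta)G(2\eb)}\bigg[\frac{\beta_0\Gamma_0}{\eps^3}\Big(\frac38-\frac{G(\eta)G(\eb)}{2G(\eps)}\Big)-\frac{\Gamma_1}{8\eps^2}+\frac{\kappa\hat\gamma_1}{4\eps}\bigg]\,.
\end{align}
Here $\hat\gamma=2\gamma^\phi-\gamma^B$, with $\hat\gamma_0=0$. The $A$-dependent part of the right-hand side is
\begin{align}
\label{eq:k2exp}
\frac{\kappa\hat\gamma_1-d_0}{4\eps}-\frac{d_1}4+\frac43\zeta_3\,\beta_0\Gamma_0\,(\kappa^3+\kb^3)+\zeta_2\,\Gamma_1\,(\kappa^2+\kb^2)\,.
\end{align}
The pole fixes $\kappa\hat\gamma_1(A)=\hat\gamma_1(0)/2+d_0$, and the finite part fixes $k_2$.

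To find $d_0$ and $d_1$ we need the correlated double-soft weight~\cite{CG2,BRT2}. With $t=r^2$ and $Q=\xi^2+\xb^2t$, it reads
\begin{align}
\lim_{z\to1}\zb\,(W-\Pi)=\;&16\,C_iT_Fn_f\,t\,\Big\langle\frac1{m_2^2D}-\frac{\xi\xb(1-t)^2}{m_2^4D^2}\Big\rangle+8(1-\eps)\,C_iC_A\,\frac{\xi\xb\,t(1-t)^2}{m_2^4}\Big\langle\frac1{D^2}\Big\rangle\nonumber\\
&+\frac{4C_iC_A}{\xi\xb\,m_2^2}\,\Big\langle\frac{2(1+t)Q+\xi\xb(1-t)^2}{D}-Q-m_2^2\Big\rangle\,.
\label{eq:soft}
\end{align}
The averages follow from $\langle D^{-n}\rangle={}_2F_1(n,n+\eps;1-\eps;t)$ and Euler's transformation,
\begin{align}
\label{eq:avgd}
\Big\langle\frac1D\Big\rangle=\frac{1+\cO(\eps^2)}{(1-t)^{1+2\eps}}\,,\qquad
\Big\langle\frac1{D^2}\Big\rangle=\frac{1+(1+4\eps)\,t+\cO(\eps^2)}{(1-t)^{3+2\eps}}\,.
\end{align}
For $-1<\eps\le0$ the series for $\langle1/D\rangle$ is bounded term by term by the geometric series, as used above.

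We change variables to the two light-cone fractions of parton 1, $u=\xb$ and $v=\xb t/m_2^2$, with $0<v<u<1$. Then
\begin{align}
t=\frac{v\ub}{u\vb}\,,\qquad m_2^2=\frac{\ub}{\vb}\,,\qquad \frac{\df t}{t}=\frac{\df v}{v\vb}\,,\qquad
\Lambda\equiv\ln\frac{m_\beta}{m_2}=\frac{\ln\big(u^{A/2}v^{1-A/2}+\ub^{A/2}\vb^{1-A/2}\big)}{2-A}\,.
\end{align}
Inserting \eqref{eq:soft} in \eqref{eq:Deltaeps} and expanding to first order in $\eps$ gives
\begin{align}
\label{eq:d0d1}
d_0=-2\int_{v<u}\frac{\df u\,\df v}{u-v}\;\Lambda\,\rho\,,\qquad
d_1=-2\int_{v<u}\frac{\df u\,\df v}{u-v}\;\Lambda\,\Big\{\rho\,\big[2\Lambda-\ln\big(t\,(u-v)^2\big)\big]+\rho'\Big\}\,,
\end{align}
where, with $p=uv+\ub\vb$,
\begin{align}
\rho&=16\,C_iT_Fn_f\;p+8\,C_iC_A\,(1+p)\Big(\frac1{u\vb}-1\Big)\,,\nonumber\\
\rho'&=-64\,C_iT_Fn_f\;v\ub+8\,C_iC_A\Big[3v\ub-u\vb-\frac{(1+p)(u-v)}{u\ub\,v\vb}\,\ln(1-t)\Big]\,.
\label{eq:rho}
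\end{align}

The dependence on $N$ follows from the RG equation. At threshold the kernel is, to all orders, a matrix element of two light-like Wilson lines, as for jettiness~\cite{LMT,Billis}. The radiation is weighted by \eqref{eq:M} and by $\exp(-N\sum_n\omega_n)$. The Wilson lines are invariant under the boost $\omega_n\to c\,\omega_n$, $\theta_n\to\theta_n/c$, which sends $N\to cN$ and $L\to L-\kappa\ln c$. Thus $\tilde I$ depends on $L$ and $N$ only through $\lambda=L+\kappa\ln\bar N$, and \eqref{eq:RGE} becomes $\df\ln\tilde I/\df\ln\mu=2\Gamma_{\rm cusp}\lambda/\kappa-\hat\gamma$. Its solution is $\ln\tilde I=\sum_m a_s^mf_m$, with $\nu=2\beta_0k_1-\hat\gamma_1$ and
\begin{align}
f_1&=\frac{\Gamma_0}\kappa\lambda^2+k_1\,,\qquad\qquad
f_2=\frac{2\beta_0\Gamma_0}{3\kappa}\lambda^3+\frac{\Gamma_1}\kappa\lambda^2+\nu\lambda+k_2\,,\nonumber\\
f_3&=\frac{2\beta_0^2\Gamma_0}{3\kappa}\lambda^4+\frac{2\beta_1\Gamma_0+4\beta_0\Gamma_1}{3\kappa}\lambda^3+\Big(\frac{\Gamma_2}\kappa+2\beta_0\nu\Big)\lambda^2+\big(2\beta_1k_1+4\beta_0k_2-\hat\gamma_2\big)\lambda+k_3\,.
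\label{eq:fm}
\end{align}
The inverse transform of a polynomial $\sum_kp_k\ln^k\bar N$ is
\begin{align}
\label{eq:inverse}
\sum_k(-1)^k\,k!\,p_k\Big[e_k\,\delta(1-z)+\sum_{m<k}\frac{e_{k-m-1}}{m!}\,\mathcal L_m\Big]\,,\qquad \frac1{G(-y)}=\sum_ne_n\,y^n\,.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:results}

From now on $W$ and $\Pi=\Pi[P,P]$ are taken at $\eps=0$. We abbreviate $\Ph=\Ph[P,P]$, $\Ph_1=\Ph[P,P^\eps]$ and $\Ph_2=\Ph[P^\eps,P]$. For every $A<1$, every $0<z<1$ and every channel $i\leftarrow j$, the NNLO kernel is
\begin{align}
\label{eq:main}
\boxed{\;I^{(2)}_{i\leftarrow j}(z;A)=I^{(2)}_{i\leftarrow j}(z;0)+F_{i\leftarrow j}(z,\kappa)-F_{i\leftarrow j}(z,\tfrac12)+\Delta_{i\leftarrow j}(z;A)\;}
\end{align}
The first term is the Laplace-space jettiness kernel~\cite{GSTq,GSTg}. The function $F$ is
\begin{align}
F={}&2\kappa\ell\,\big(P^{(1)}+b_{ij}P^\eps\big)+2\big(\Gamma^j_0\ln\zb-b_{ij}\big)\big(\kappa^2\ell^2+\zeta_2\kb^2\big)P\nonumber\\
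&+4\Big[\zeta_3\,\Gamma^i_0\,(\kappa+2\kb^2)-\zeta_3\,\Gamma^j_0\,\kb(1+\kb)-\zeta_2\,\Gamma^j_0\,\kappa^2\ell\Big]P\nonumber\\
&+\Big[\kappa\ell\,\big(\Gamma^i_0\,\ell-2\Gamma^j_0\ln\zb\big)-\cC^\delta_{i,1}\Big]P^\eps-2\kappa\int_0^1\df\xi\,\big(\Ph_1\ln\xi+\Ph_2\,\ell\big)\nonumber\\
&+\int_0^1\df\xi\;\Ph\,\Big[2\kappa^2\ln^2(\omega\xi)-4\kappa\ln\xi\,\ln\frac\xi\xb+\kb^2\Big(4\,\Li_2\Big(\!-\frac\xb\xi\Big)+2\zeta_2\Big)\Big]\,.
\label{eq:F}
\end{align}
Apart from $\cC^\delta_{i,1}$ it is a quadratic polynomial in $\kappa$. Its one-fold integrals thus need to be evaluated only once for all angularities. The last term of \eqref{eq:main} is the absolutely convergent integral
\begin{align}
\label{eq:Delta}
\Delta_{i\leftarrow j}(z;A)=-4\int_0^1\df\xi\int_0^1\frac{\df r}{r}\;\big[W_{i\leftarrow j}-\Pi_{i\leftarrow j}\big]\,\ln\frac{\big(\xi+\xb\,r^{2-A}\big)^{1/(2-A)}}{\big(\xi+\xb\,r^2\big)^{1/2}}\,.
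\end{align}

The azimuthal average in $W$ is elementary. The angle enters only through $D$ and $E$, and the two are separated by $m_2^2/(DE)=1/D+\zb\xi\xb/E$. In every channel one is left with a constant and the four averages
\begin{align}
\Big\langle\frac1D\Big\rangle=\frac1{1-r^2}\,,\qquad\Big\langle\frac1{D^2}\Big\rangle=\frac{1+r^2}{(1-r^2)^3}\,,\qquad\Big\langle\frac1E\Big\rangle=\frac1{\sqrt K}\,,\qquad\Big\langle\frac1{E^2}\Big\rangle=\frac{E_0}{K^{3/2}}\,,
\end{align}
where $E_0=m_2^2-\zb\xi\xb(1+r^2)$ and $K=E_0^2-4\zb^2\xi^2\xb^2r^2$.

As an example, the $C_FT_Fn_f$ coefficient of the $q\leftarrow q$ channel has $\Pi=0$ and
\begin{align}
W=4zr^2\,\bigg\langle\frac{4/\zb+\omega\,[1+(\xb-\xi)^2]}{DE}-\frac{\zb\xi\xb}{E^2}\Big[1+\Big(\xb-\xi-\frac{2(1-r^2)}{\zb D}\Big)^2\Big]\bigg\rangle\,.
\end{align}
The same colour structure of the $g\leftarrow q$ channel has no double-real part. There $\Delta=0$ and
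\begin{align}
F=\frac{32}3\,\frac{1+\zb^2}{z}\,\Big[\kappa^2\ell^2-\kappa\ell\Big(\ln\zb+\frac53\Big)+\zeta_2\kb^2\Big]\,.
\end{align}

We next consider the endpoint. The functions $\zb\Delta$, $\Ph$, $\Ph_1$ and $\Ph_2$ are power series in $\zb$ that converge for $|\zb|<1$. At every power of $1-z$, the threshold logarithms of $I^{(2)}(z;A)-I^{(2)}(z;0)$ are therefore those displayed in \eqref{eq:F}, together with those of the known $P^{(1)}$. For $q\leftarrow g$ and $g\leftarrow q$ the hatted functions vanish at $z=1$, and
\begin{align}
F={}&2\kappa^2\Gamma_0^jP\,\ell^3+\big[\kappa(\Gamma^i_0-2\Gamma^j_0)P^\eps-2\kappa^2b_{ij}P\big]\ell^2\nonumber\\
&+\big[2\kappa\,(P^{(1)}+b_{ij}P^\eps)+2\zeta_2\Gamma^j_0(\kb^2-2\kappa^2)P\big]\ell+\cO(1)\,.
\label{eq:offdiag}
\end{align}
This allows a sharp test. For the $C_AT_F$ coefficient of $q\leftarrow g$ one has $\Gamma_0^jP\to8$ and $P^{(1)}\to4(1+\zeta_2-\ell^2)$, while $P^\eps\to0$ and $b_{qg}=3C_F$ do not contribute. We find
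\begin{align}
I^{(2)}(z;A)-I^{(2)}(z;0)=-\frac{8A(1-A)}{(2-A)^2}\,\ln^3\zb+\bigg[\frac{8\zeta_2\,A(5-3A)}{(2-A)^2}-\frac{4A}{2-A}\bigg]\ln\zb+\cO(1)\,.
\end{align}
This agrees for all $A$ with the endpoint formula that is quoted for this one coefficient in~\cite{BBDW}.

In the diagonal channels, \eqref{eq:F} gives
\begin{align}
\zb F\to2\Gh^2\ell^3-2\beta_0\kappa\Gh\,\ell^2+\big[2\kappa\Gamma_1+2\zeta_2\Gamma_0^2(\kb^2-2\kappa^2)\big]\ell+4\zeta_3\Gh^2-2\zeta_2\beta_0\Gamma_0\kb^2\,.
\end{align}
Together with $\zb\Delta\to d_0$, this reproduces the $A$ dependence of the four plus distributions in~\cite{BBDW}. The integral $d_0$ can be checked as well. We substitute $u=y/(r+y)$ and $v=ry/(1+ry)$, and map $y>1$ to the unit interval by $y\to1/y$. It then becomes $-C_i\big(C_A\Delta\gamma_1^{CA}+T_Fn_f\Delta\gamma_1^{nf}\big)/(2-A)$, with the integrals that define the two-loop soft anomalous dimension of~\cite{BRT1}, in the form listed in~\cite{BBDW}.

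The coefficient of $\delta(1-z)$ follows from \eqref{eq:k2exp}, \eqref{eq:fm} and \eqref{eq:inverse}:
\begin{align}
\label{eq:C2}
\cC^\delta_2&=k_2+\frac12\big(\cC^\delta_1\big)^2-\frac15\zeta_2^2\,\Gh^2-\frac43\zeta_3\,\beta_0\kappa\Gh-\zeta_2\,\kappa\Gamma_1\,,\\
\label{eq:k2}
k_2&=\frac1\kappa\bigg[\frac{k_2(0)}2+\Big(\kappa-\frac12\Big)^2\big(4\zeta_3\beta_0\Gamma_0+2\zeta_2\Gamma_1\big)+\cD(A)\bigg]\,,\\
\label{eq:D}
\cD(A)&=\frac12\int_{v<u}\frac{\df u\,\df v}{u-v}\;\Lambda\,\Big\{\rho\,\big[2\Lambda-\ln\big(t\,(u-v)^2\big)\big]+\rho'\Big\}\,,
\end{align}
with $\rho$ and $\rho'$ from \eqref{eq:rho}. The boundary value is the constant of the Drell--Yan threshold soft function~\cite{BNX,Billis},
\begin{align}
k_2(0)=C_iC_A\Big(\frac{2428}{81}+\frac{67\pi^2}{54}-\frac{\pi^4}3-\frac{22\zeta_3}9\Big)+C_iT_Fn_f\Big(-\frac{656}{81}-\frac{10\pi^2}{27}+\frac{8\zeta_3}9\Big)\,.
\end{align}
At $A=0$, eq.~\eqref{eq:C2} returns the jettiness values $-2.165$, $-12.732$ and $-1.238$ for the $C_F^2$, $C_FC_A$ and $C_FT_Fn_f$ coefficients. The $C_F^2$ coefficient needs no integration for any $A$, and it is compared with~\cite{BBDW} in Tab.~\ref{tab:CF}.

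\begin{table}[t]
\centering\small
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$A$&$-1$&$-0.75$&$-0.5$&$-0.25$&$0.25$&$0.5$\\
\hline\hline
eq.~\eqref{eq:C2}&$-2.909$&$-2.765$&$-2.630$&$-2.479$&$-0.900$&$6.404$\\
\hline
\cite{BBDW}&$-2.908(31)$&$-2.764(36)$&$-2.629(54)$&$-2.494(243)$&$-0.922(136)$&$6.407(131)$\\
\hline
\end{tabular}
\caption{The $C_F^2$ coefficient of $\delta(1-z)$ in the NNLO quark kernel.}
\label{tab:CF}
\end{table}

To test the other two colour structures, we compute the slope of $\cD$ at $A=0$ in closed form in App.~\ref{app:exp}:
\begin{align}
\label{eq:slope}
\cD'(0)=C_iC_A\Big(\frac{1259}{144}-2\zeta_2-5\zeta_3-7\zeta_4\Big)-\frac{137}{72}\,C_iT_Fn_f\simeq-8.133\,C_iC_A-1.903\,C_iT_Fn_f\,.
\end{align}
The Monte-Carlo values of $\cC_2^\delta$ in~\cite{BBDW} can be converted to values of $\cD$ with \eqref{eq:C2} and \eqref{eq:k2}. The symmetric difference quotients formed from $A=\pm0.25$ are $-8.15(45)$ for $C_A$ and $-1.90(6)$ for $T_Fn_f$. Those from $A=\pm0.5$ are $-8.23(17)$ and $-1.90(3)$. All four agree with \eqref{eq:slope}.

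We finally turn to N$^3$LO. The transformed kernel is $f_3+f_1f_2+f_1^3/6$, and \eqref{eq:inverse} gives $I^{(3)}_{i\leftarrow i}=\sum_{m=0}^5c_m\mathcal L_m+\cC_3^\delta\,\delta(1-z)$ up to integrable terms, with
\begin{align}
c_5&=6p_6\,,\qquad c_4=-5p_5\,,\qquad c_3=4p_4-60\zeta_2p_6\,,\nonumber\\
c_2&=-3p_3+30\zeta_2p_5+120\zeta_3p_6\,,\nonumber\\
c_1&=2p_2-12\zeta_2p_4-40\zeta_3p_5+45\zeta_4p_6\,,\nonumber\\
c_0&=-p_1+3\zeta_2p_3+8\zeta_3p_4-\frac{15}2\zeta_4p_5+(144\zeta_5-120\zeta_2\zeta_3)\,p_6\,,
\label{eq:cm}
\end{align}
and
\begin{align}
p_6&=\frac{\Gh^3}6\,,\qquad p_5=\frac23\beta_0\kappa\Gh^2\,,\qquad p_4=\frac23\beta_0^2\kappa^2\Gh+\kappa\Gamma_1\Gh+\frac{k_1}2\Gh^2\,,\nonumber\\
p_3&=\frac23\kappa^2(\beta_1\Gamma_0+2\beta_0\Gamma_1)+\kappa\Gh\Big(\nu+\frac23\beta_0k_1\Big)\,,\nonumber\\
p_2&=\kappa\,(\Gamma_2+\Gamma_1k_1)+2\beta_0\kappa^2\nu+\Gh\Big(k_2+\frac{k_1^2}2\Big)\,,\nonumber\\
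p_1&=\kappa\,\big[(2\beta_1+\nu)\,k_1+4\beta_0k_2-\hat\gamma_2\big]\,.
\label{eq:pk}
\end{align}
With $k_2$ from \eqref{eq:k2} and the three-loop cusp anomalous dimension~\cite{MVV}, the coefficients $c_1,\dots,c_5$ are determined for all $A<1$. The coefficient $c_0$ also requires $\hat\gamma_2$. Through the consistency relation $\gamma^B=-(\gamma^H+\gamma^S)/2$, its only $A$-dependent ingredient is the three-loop soft anomalous dimension. This was computed numerically for angularities in the range $0\le A<1$ in~\cite{AFJM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conclusion}

We have derived the NNLO quark and gluon beam-function kernels for all angularities $A<1$. Once the angular-ordered iteration of one-loop splittings is subtracted, the difference from jettiness is a finite two-fold integral, and no loop amplitude has to be evaluated. The result extends the grids of~\cite{BBDW} to a continuous family, so that $A$ can be varied freely in NNLL$'$ predictions for DIS. It also gives the threshold logarithms of all channels at every power, and it leads to the plus distributions at N$^3$LO.

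The poles cancel for every $A$. We recover the known two-loop anomalous dimension, the NNLO plus distributions and the one endpoint formula in the literature. Our closed-form values for the $\delta(1-z)$ term agree with the published Monte-Carlo numbers. We have not integrated \eqref{eq:Delta} or \eqref{eq:D} numerically, and so have not made a point-by-point comparison with the grids. At N$^3$LO, the constant $k_3$ and the integrable part of the kernels remain to be computed.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting functions}
\label{app:split}

The ordered pairs $(a_1,a_2)$ in \eqref{eq:W} are as follows.
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$q\leftarrow q$&$gg$; $q\bar q$, $\bar qq$; $q'\bar q'$, $\bar q'q'$ ($n_f-1$ flavours)&$q\leftarrow g$&$qg$, $gq$\\
$q\leftarrow\bar q$&$qq$&$g\leftarrow q$&$\bar qg$, $g\bar q$\\
$q\leftarrow q'$&$q\bar q'$, $\bar q'q$&$g\leftarrow g$&$gg$; $q\bar q$, $\bar qq$ ($n_f$ flavours)\\
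\hline
\end{tabular}
\end{center}
The channel $q\leftarrow\bar q'$ equals $q\leftarrow q'$, and the antiquark kernels follow from charge conjugation.

Eq.~\eqref{eq:Delta} requires the functions of~\cite{CG} at $\eps=0$. The labels $a,b,c$ are to be identified with $0,1,2$ according to flavour, and the arguments are those of \eqref{eq:kin}. With
\begin{align}
t_{ab,c}=2\,\frac{y_as_{bc}-y_bs_{ac}}{y_a+y_b}+\frac{y_a-y_b}{y_a+y_b}\,s_{ab}
\end{align}
and $\bar y=1-y$, they are
\begin{align}
\cP_{\bar q'_aq'_bq_c}={}&\frac{C_FT_F}2\bigg\{-\frac{t_{ab,c}^2}{s_{ab}^2}-1+\frac s{s_{ab}}\Big[\frac{4y_c+(y_a-y_b)^2}{\bar y_c}+\bar y_c\Big]\bigg\}\,,\\
\cP_{\bar q_aq_bq_c}={}&\bigg[\cP_{\bar q'_aq'_bq_c}+C_F\Big(C_F-\frac{C_A}2\Big)\bigg\{\frac{2s_{bc}}{s_{ab}}+\frac s{s_{ab}}\Big[\frac{1+y_a^2}{\bar y_b}-\frac{2y_b}{\bar y_c}\Big]\nonumber\\
&\quad-\frac{s^2}{s_{ab}s_{ac}}\,\frac{y_a(1+y_a^2)}{2\bar y_b\bar y_c}\bigg\}\bigg]+(b\leftrightarrow c)\,,\\
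\cP_{g_ag_bq_c}={}&\bigg[C_F\Big(C_F-\frac{C_A}2\Big)\bigg\{\frac{s^2}{2s_{ac}s_{bc}}\,\frac{y_c(1+y_c^2)}{y_ay_b}+\frac s{s_{ac}}\,\frac{y_c\bar y_a+\bar y_b^3}{y_ay_b}\bigg\}-C_F^2\,\frac{s_{bc}}{s_{ac}}\nonumber\\
&\quad+C_FC_A\bigg\{\frac{t_{ab,c}^2}{4s_{ab}^2}+\frac14+\frac{s^2}{2s_{ab}s_{ac}}\Big[\frac{1+y_c^2}{y_b}+\frac{1+\bar y_b^2}{\bar y_c}\Big]+\frac s{2s_{ac}}\,\frac{\bar y_b^3+y_c^2-y_b}{y_b\bar y_c}\nonumber\\
&\quad+\frac s{2s_{ab}}\,\frac{y_a(2-2y_a+y_a^2)-y_b(6-6y_b+y_b^2)}{y_b\bar y_c}\bigg\}\bigg]+(a\leftrightarrow b)\,,\\
\cP_{g_aq_b\bar q_c}={}&\bigg[T_F\Big(C_F-\frac{C_A}2\Big)\frac{s^2}{s_{ab}s_{ac}}\big(1-y_a\bar y_a-2y_by_c\big)-C_FT_F\bigg\{1+\frac{s_{bc}}{s_{ab}}+\frac s{s_{ab}}(1-2y_b)\bigg\}\nonumber\\
&\quad+C_AT_F\bigg\{-\frac{t_{bc,a}^2}{4s_{bc}^2}-\frac14+\frac{s^2\,y_c}{2s_{ac}s_{bc}}\,\frac{\bar y_a^3-y_a^3-2y_c(\bar y_c-2y_ay_b)}{y_a\bar y_a}\nonumber\\
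&\quad+\frac{s\,\bar y_b}{2s_{ac}}\Big[1+\frac{1-2y_b\bar y_b}{y_a\bar y_a}\Big]\nonumber\\
&\quad+\frac s{2s_{bc}}\,\frac{1+y_a^3+y_a(y_c-y_b)^2-2y_by_c(1+y_a)}{y_a\bar y_a}\bigg\}\bigg]+(b\leftrightarrow c)\,,\\
\cP_{g_ag_bg_c}={}&C_A^2\bigg\{\frac{t_{ab,c}^2}{4s_{ab}^2}+\frac34+\frac s{s_{ab}}\Big[4\,\frac{y_ay_b-1}{\bar y_c}+\frac{y_ay_b-2}{y_c}+\frac{3+5y_c}2+\frac{(1-y_c\bar y_c)^2}{y_cy_a\bar y_a}\Big]\nonumber\\
&\quad+\frac{s^2}{s_{ab}s_{ac}}\Big[\frac{y_ay_b\bar y_b(1-2y_c)}{y_c\bar y_c}+y_by_c-2+\frac{y_a(1+2y_a)}2\nonumber\\
&\quad+\frac{1+2y_a(1+y_a)}{2\bar y_b\bar y_c}+\frac{1-2y_a\bar y_a}{2y_by_c}\Big]\bigg\}+5\text{ permutations}\,.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansions and integrals}
\label{app:exp}

We start with $J_0$ and $J_1$. Extending the integral in \eqref{eq:h} to infinity gives a Beta function, and hence
\begin{align}
x^{-\eb}\,h(x)+x^{\eb}\,h(1/x)=\frac{2G(\eb)^2}{G(2\eb)}\,.
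\end{align}
The integrand of $J_0+J_1$ is $(\xi\xb)^{-1-\eta}\,x^{-\eb}h(x)$ with $x=\xb/\xi$. Symmetrising it in $\xi\leftrightarrow\xb$ yields the exact result
\begin{align}
\label{eq:Jsum}
J_0+J_1=-\frac2\eta\;\frac{G(\eta)^2\,G(\eb)^2}{G(2\eta)\,G(2\eb)}\,.
\end{align}
In $J_1$, the difference $h-1$ vanishes at $\xb=0$ and may be expanded under the integral. Using $\int_0^1\df\xi\,\Li_2(-\xb/\xi)/\xb=-2\zeta_3$, we obtain
\begin{align}
J_1&=B(1+2\eps-2\eta,-2\eps)-4\zeta_3\eb^2+\cO(\eps^3)\nonumber\\
&=-\frac1{2\eps}-2\zeta_2(\eps-\eta)-4\zeta_3\big[\eta(\eps-\eta)+\eb^2\big]+\cO(\eps^3)\,.
\end{align}
We also need, up to $\cO(\eps^3)$,
\begin{gather}
g_1=1+\eta\ell+\frac{\eta^2\ell^2}2-\frac{\zeta_2}2(3\eb^2+\eps^2)\,,\qquad g_2=1+2\eta\ell+2\eta^2\ell^2-2\zeta_2\eb^2\,,\nonumber\\
\Psi=\zeta_2\eta+\zeta_3\eta^2\,.
\end{gather}
These expansions suffice for $T_a$, $T_c$ and $T_d$. The term $T_b$ has explicit factors $1/\eta$, and we first rewrite it with \eqref{eq:Jsum} and $g_0=G(\eb)/G(\eps)$:
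\begin{align}
T_b={}&-\frac{J_1P(\eps)}{2G(\eps)^2}+\frac{g_2\,\ell P}2\nonumber\\
&+\frac1{\eta\,G(2\eb)}\bigg\{g_0^2P(\eps)\Big[1-\frac{G(\eta)^2}{G(2\eta)}\Big]-\big(g_0-\omega^\eta\big)\big(g_0P(\eps)-\omega^\eta P\big)\bigg\}\,.
\end{align}
The square bracket equals $\zeta_2\eta^2+2\zeta_3\eta^3+\cO(\eps^4)$, and $g_0-\omega^\eta=-\eta\ell-\eta^2\ell^2/2+\zeta_2(\eb^2-\eps^2)/2+\cO(\eps^3)$.

Up to $\cO(\eps^2)$ corrections one then finds
\begin{align}
T_a&=\eps\int_0^1\df\xi\,\Big[\Ph\ln\frac\xi\xb+\frac{\Ph_1-\Ph_2}2\Big]\,,&
T_b&=\frac{P(\eps)}{4\eps\,G(\eps)^2}+\frac{\ell P}2+\eps\,\big(\zeta_2P+\ell P^\eps\big)\,,\nonumber\\
T_d&=\frac{b_{ij}P}2+\eps\Big(b_{ij}P^\eps+\frac{P^{(1)}}2\Big)\,,&
T_c&=-\frac{P(\eps)}{4\eps\,G(\eps)^2}-\frac{\ln\zb\,P}2-\eps\,\big(\zeta_2P+\ln\zb\,P^\eps\big)\,.
\end{align}
None of these depends on $A$, as stated in Sec.~\ref{sec:computation}. The coefficients of $\eps^2$, with $A$-independent terms omitted, are
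\begin{align}
T_a:&\quad\int_0^1\df\xi\,\Big\{\Ph\Big[2\kappa^2\ln^2(\omega\xi)-4\kappa\ln\xi\ln\frac\xi\xb+\kb^2\big(4\,\Li_2(-\xb/\xi)+2\zeta_2\big)\Big]-2\kappa\big(\Ph_1\ln\xi+\Ph_2\,\ell\big)\Big\}\,,\nonumber\\
T_b:&\quad4\zeta_3(\kappa+2\kb^2)\,P+\Big[\kappa\ell^2-\zeta_2\,\frac{4\kb^2-1}{4\kappa}\Big]P^\eps\,,\nonumber\\
T_c:&\quad\Big[2\ln\zb\,\big(\kappa^2\ell^2+\zeta_2\kb^2\big)-4\zeta_2\kappa^2\ell-4\zeta_3\kb(1+\kb)\Big]P-2\kappa\ell\ln\zb\;P^\eps\,,\nonumber\\
T_d:&\quad2\kappa\ell\,\big(P^{(1)}+b_{ij}P^\eps\big)-2b_{ij}\big(\kappa^2\ell^2+\zeta_2\kb^2\big)P\,.
\end{align}
Their combination in \eqref{eq:T} is \eqref{eq:F}.

We finally derive \eqref{eq:slope}. To first order in $A$,
\begin{align}
\Lambda=-\frac A4\Big[v\ln\frac vu+\vb\ln\frac{\vb}{\ub}\Big]\,.
\end{align}
The rest of the integrand in \eqref{eq:D} is symmetric under $(u,v)\to(\vb,\ub)$. The bracket may therefore be replaced by its symmetric part, which is $(u-v)Y/2$ with $Y=-\ln t$. This gives
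\begin{align}
\label{eq:slopeint}
\cD'(0)=-\frac1{16}\int_{v<u}\df u\,\df v\;Y\,\Big\{\rho\,\big[Y-2\ln(u-v)\big]+\rho'\Big\}\,.
\end{align}
The $C_iC_A$ coefficient of $\rho$ equals $8\,[2/(u\vb)-2-t-p]$, so we need the following integrals over $v<u$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline
$f$&$1$&$p$&$1/(u\vb)$&$t$\\
\hline\hline
$\int Y^2f$&$2\zeta_2$&$\zeta_2-\frac12$&$6\zeta_4$&$2\zeta_2-8\zeta_3+6\zeta_4$\\
\hline
$\int Y\ln(u-v)\,f$&$\zeta_2-\frac52$&$\frac{\zeta_2}2-\frac{185}{144}$&$-3\zeta_4$&$-\frac52-\zeta_2+6\zeta_3-3\zeta_4$\\
\hline
\end{tabular}
\end{center}
For $\rho'$ we need in addition
\begin{gather}
\int Y\,v\ub=\frac1{24}\,,\qquad\int Y\,u\vb=\frac{13}{24}\,,\nonumber\\
-\int Y\,\frac{(1+p)(u-v)}{u\ub\,v\vb}\,\ln(1-t)=8\zeta_2-10\zeta_3+2\zeta_4\,.
\end{gather}
The first row of the table and the last integral follow by integrating at fixed $Y$ and expanding in $t=e^{-Y}$. In the other integrals the symmetry allows us to replace $Y$ by $2\ln(u/\ub)$. The $v$ integral then gives at most the dilogarithm $\Li_2(-u/\ub)$, and the remaining integrals are standard. Inserting these values in \eqref{eq:slopeint} yields \eqref{eq:slope}.

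\end{document}
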